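# Compact sets with subelliptic complement are finite: a short proof of the Andrist–Shcherbina–Wold theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a compact subset of a Stein manifold $X$ of dimension at least three. We prove that if $X\setminus K$ is elliptic, subelliptic, or only weakly subelliptic, then $K$ is finite. This contains the main theorem of Andrist, Shcherbina and Wold. The proof extends no vector bundle or sheaf and uses no Morse theory. By Liouville's theorem, a vector field that lifts to the spray bundles over one shell around $K$ vanishes on $K$. Lifting imposes only finitely many linear conditions, so $K$ is finite.

## 1. Introduction

A *spray* on a complex manifold $Y$ is a holomorphic vector bundle $E\to Y$ with a holomorphic map $s\colon E\to Y$ such that $s(0_y)=y$ for all $y$. Its *derivative* is the bundle map
$$\theta\colon E\to TY,\qquad \theta(e)=\tfrac{d}{dt}\big|_{t=0}\,s(te).$$
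Finitely many sprays *dominate* at $y$ if the images of their derivatives span $T_yY$.

The manifold $Y$ is *elliptic* if one spray dominates everywhere, and *subelliptic* if a finite family does. It is *weakly subelliptic* if for each compact subset of $Y$ some finite family of sprays on $Y$ dominates on that subset. See [Gro] and [F, Definition 5.6.13]. Each of these properties implies the next.

**Theorem A** (Andrist–Shcherbina–Wold [ASW, Theorem 1.1]). *Let $X$ be a Stein manifold with $\dim X\ge3$, and let $K\subset X$ be compact.*

1. *If $X\setminus K$ is elliptic, then $K$ has only finitely many accumulation points.*
2. *If $X\setminus K$ is subelliptic and smoothly bounded, then $K$ is empty.*

### Previous work

Andrist and Wold [AW] treated the closed ball in $\mathbb C^n$, $n\ge 3$. The proof in [ASW] extends the spray bundles and the sprays into $K$, outside a finite set. It starts from Siu's extension theorem for coherent sheaves [Siu]. It then glues local extensions, extends bundles across totally real sets, and modifies a Morse exhaustion function in order to cross its critical levels.

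Kusakabe [K1, Lemma 3.3] combined these extension theorems with composed sprays to prove (1) for weakly subelliptic complements of holomorphically convex sets. He also points out that the proof in [ASW] implicitly uses holomorphic convexity of $K$.

Recently Kusakabe [K2] proved by a different method that every elliptic domain becomes locally Stein after the polar sets of suitable meromorphic functions are removed. This rules out ellipticity of $X\setminus K$ when $K$ is the closure of a nonempty open set, even in dimension two. The proof uses an algebraic selection of Taylor coefficients of the spray, Verdier's generic triviality theorem and Levi's extension theorem. His necessary condition holds automatically when $K$ lies in a complex hypersurface, so it does not give (1). To my knowledge, the existing proofs of (1) all go through extension of vector bundles.

### What is new

**Theorem 1.** *Let $X$ be a Stein manifold of dimension $n\ge3$, and let $K\subset X$ be any compact set. If $X\setminus K$ is weakly subelliptic, then $K$ is finite.*

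This contains both parts of Theorem A. Part (1) is immediate. Part (2) follows because the complement of a nonempty finite set is not smoothly bounded. We assume nothing about the convexity of $K$ or the connectedness of its complement.

The simplification comes from Lemma 2 below, which lets us work on a single shell far from $K$. The spray bundles never have to be continued towards $K$, and the geometry of $K$ plays no role. The only other ingredient is Lemma 3, a special case of a classical finiteness theorem. We prove it in full, so the whole argument rests on textbook results. The idea of applying Hartogs' phenomenon to sprays is due to [AW, ASW].

## 2. Notation and standard tools

Embed $X$ as a closed submanifold of $\mathbb C^m$. Put $\rho=|z|^2-C$ on $X$, with $C$ so large that $K\subset\{\rho<-1\}$. Set
$$\Omega=\{\rho<1\},\qquad U=\{-1<\rho<1\},\qquad S=\{-1\le\rho\le1\}.$$
Thus $S$ is a compact subset of $X\setminus K$. No level set in this paper needs to be smooth. All differential forms are $C^\infty$.

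We use Cartan's Theorems A and B, Dolbeault's theorem, and the following three facts.

**(T1) The $\bar\partial$-equation with compact support.** *Let $D=\{\varphi<c\}$, where $\varphi$ is a smooth strictly plurisubharmonic exhaustion function on $X$. Let $\beta$ be a $\bar\partial$-closed $(0,q)$-form with compact support in $D$, where $1\le q\le n$. If $q=n$, assume also that $\beta$ is $\bar\partial$ of a form with compact support in $X$. Then $\beta$ is $\bar\partial$ of a form with compact support in $D$.*

This is Serre duality [Se] on the Stein manifold $D$. For $q=n$, duality requires that $\int\beta\wedge\omega=0$ for every holomorphic $n$-form $\omega$ on $D$. This holds by Stokes' theorem when $\omega$ is holomorphic on $X$. Such forms are dense by Runge approximation [H, Theorem 5.6.2].

**(T2) Hartogs' theorem.** *Every holomorphic function on $U$ extends uniquely to a holomorphic function on $\Omega$.*

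This follows from (T1) with $q=1$ by the usual cutoff argument. That argument applies because, by the maximum principle for $\rho$, no component of $U$ is relatively compact in $\Omega$.

**(T3) Schwartz's theorem** [Sch]. *Let $u\colon T\to Z$ and $r\colon Z'\to Z$ be continuous linear maps of Fréchet spaces. If $r$ is compact and $Z=u(T)+r(Z')$, then $u(T)$ has finite codimension in $Z$.*

## 3. Proof of Theorem 1

**Lemma 2.** *Let $F\colon\mathbb C\times U\to X\setminus K$ be holomorphic, with $F(0,x)=x$. Then $F$ extends to a holomorphic map $\mathbb C\times\Omega\to X$, and the extension satisfies*
$$F(t,p)=p\qquad\text{for all }t\in\mathbb C,\ p\in K.$$

*Proof.* Write $F(t,x)=\sum_k c_k(x)t^k$ with $c_k\colon U\to\mathbb C^m$ holomorphic, and extend each $c_k$ to $\Omega$ by (T2). For $-1<a<1$, the maximum of $|c_k|$ on $\{\rho\le a\}$ is attained on the compact set $\{\rho=a\}\subset U$. By Cauchy's estimates, the series therefore converges locally uniformly on $\mathbb C\times\Omega$. By uniqueness in (T2), the extension still satisfies $F(0,x)=x$, and $g\circ F=0$ for every entire function $g$ vanishing on $X$. Hence it takes values in $X$.

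Fix $p\in K$, and let $A$ be an irreducible component of $F^{-1}(p)$ through $(0,p)$. Since $F$ maps a manifold of dimension $n+1$ to one of dimension $n$, we have $\dim A\ge1$. Since $F$ omits $p$ on $\mathbb C\times U$,
$$A\subset\mathbb C\times\{\rho\le-1\}.$$
The projection $A\to\mathbb C$ is therefore proper. Its fibres are compact analytic subsets of a Stein manifold, so they are finite. Thus $A$ is a curve and $A\to\mathbb C$ is a finite branched covering.

Each coordinate $z_i$ of $\mathbb C^m$ is bounded on $A$. The elementary symmetric functions of its values on the fibres are bounded entire functions of $t$, so they are constant by Liouville's theorem. Hence $z_i$ takes finitely many values on the connected set $A$, and so it is constant there. It follows that $A=\mathbb C\times\{p\}$. ∎

**Lemma 3.** *Let $N$ be a holomorphic vector bundle on an open neighbourhood $W$ of $S$. Then the restriction map $H^1(W,N)\to H^1(U,N)$ has finite rank.*

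We prove Lemma 3 in Section 4.

*Proof of Theorem 1.* Choose finitely many sprays $(E_j,s_j)$ on $X\setminus K$ that dominate on $S$, and hence on an open neighbourhood $W\subset X\setminus K$ of $S$. Their derivatives $\theta_j$ give an exact sequence of holomorphic vector bundles on $W$:
$$0\longrightarrow N\longrightarrow\bigoplus_jE_j\xrightarrow{\ \sum_j\theta_j\ }TX\longrightarrow0 .$$
The connecting homomorphism over $U$, applied to global vector fields, is a linear map
$$\delta\colon H^0(X,TX)\longrightarrow H^1(U,N).$$
It factors through $H^1(W,N)$, so it has finite rank by Lemma 3.

Let $\xi\in\ker\delta$. Then $\xi=\sum_j\theta_j(\sigma_j)$ on $U$ for some holomorphic sections $\sigma_j$ of $E_j|_U$. Apply Lemma 2 to the maps
$$F_j(t,x)=s_j\big(t\,\sigma_j(x)\big).$$
The identity $\xi=\sum_j\partial_tF_j(0,\cdot)$ holds on $U$, hence on $\Omega$. For $p\in K$ each map $F_j(\cdot,p)$ is constant, so $\xi(p)=0$. Thus every vector field in $\ker\delta$ vanishes on $K$.

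Now let $P\subset K$ be finite. The evaluation map $H^0(X,TX)\to\bigoplus_{p\in P}T_pX$ is surjective by Theorem B, and it vanishes on $\ker\delta$. Therefore
$$n\cdot\#P\le\operatorname{rank}\delta .$$
The bound is independent of $P$, so $K$ is finite. ∎

## 4. Proof of Lemma 3

The lemma belongs to Andreotti–Grauert theory [AG, R]. We follow the classical scheme: Grauert's bumps [Gra], followed by the compactness argument of Cartan and Serre [CS]. We need only enlarge the shell slightly, and on its inner side (T1) does this directly.

### Step 1. Enlarging the shell

We find an open set $W'$ with $S\subset W'\subset W$ and the following property.

> $(*)$ If $G$ is open and $S\subset G\subset W$, then every class in $H^1(G,N)$ has the same restriction to $U$ as some class in $H^1(W',N)$.

Cover $\{\rho=-1\}$ by finitely many *inner* coordinate balls contained in $W\cap\{\rho<0\}$. Cover $\{\rho=1\}$ by finitely many *outer* coordinate balls contained in $W\cap\{\rho>0\}$. Take them so small that $N$ is trivial on each, and list them all as $B_1,\dots,B_l$.

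Choose $\chi_i\in C_c^\infty(B_i)$, nonnegative for inner balls and nonpositive for outer balls, such that $\sum_i\chi_i$ has no zero on $\{\rho=\pm1\}$. For $0\le i\le l$ put
$$\varphi_i=\rho+\varepsilon(\chi_1+\dots+\chi_i),\qquad S_i=\{-1\le\varphi_i<1\}.$$
Here $\varepsilon>0$ is so small that every $\varphi_i$ is strictly plurisubharmonic and $|\varphi_i-\rho|<1$. In particular, $\varphi_i<1$ on all inner balls and $\varphi_i>-1$ on all outer balls. Hence
$$U\subset S_0\subset S_1\subset\dots\subset S_l\subset W,\qquad S_i\setminus S_{i-1}\subset\operatorname{supp}\chi_i .$$
By the choice of the $\chi_i$, the open set $W'=\{-1<\varphi_l<1\}\subset S_l$ contains $S$.

By Dolbeault's theorem and induction on $i$, property $(*)$ follows from the next claim.

**Claim.** *Let $\alpha$ be a $\bar\partial$-closed $N$-valued $(0,1)$-form near $S_{i-1}$. Then there is such a form $\alpha'$ near $S_i$ with $\alpha-\alpha'$ being $\bar\partial$-exact on $U$.*

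To prove it, choose $\psi\in C_c^\infty(B_i)$ with $\psi=1$ near $\operatorname{supp}\chi_i$.

*Suppose $B_i$ is outer.* The set $B_i\cap S_{i-1}=B_i\cap\{\varphi_{i-1}<1\}$ is open and Stein, so $\alpha=\bar\partial v$ there. The form $\alpha'=\alpha-\bar\partial(\psi v)$ is defined near $S_{i-1}$ and vanishes near $\operatorname{supp}\chi_i$. It therefore extends by zero to a neighbourhood of $S_i$.

*Suppose $B_i$ is inner.* Put $D=\{\varphi_{i-1}<-1\}$ and $D'=\{\varphi_i<-1\}\subset D$. Then
$$B_i\setminus S_{i-1}\subset D,\qquad S_i\setminus S_{i-1}=D\setminus D'\subset\operatorname{supp}\chi_i .$$
The set $S_{i-1}$ is closed in the open set $M=W\cap\{\varphi_{i-1}<1\}$, which contains $B_i$ and $S_i$. After multiplying $\alpha$ by a cutoff function equal to $1$ near $S_{i-1}$, we may assume that $\alpha$ is smooth on $M$ and $\bar\partial$-closed near $S_{i-1}$.

Using the trivialization of $N$ on $B_i$, regard $\beta=\psi\,\bar\partial\alpha$ as a tuple of scalar $(0,2)$-forms with compact support in $D$. The $(0,3)$-form $\bar\partial\beta=\bar\partial\psi\wedge\bar\partial\alpha$ has compact support in $D\setminus\operatorname{supp}\chi_i\subset D'$. By (T1) on $D'$,
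$$\bar\partial\beta=\bar\partial\gamma\quad\text{for some }\gamma\text{ with compact support in }D'.$$
Since $2<n$, (T1) on $D$ now gives
$$\beta-\gamma=\bar\partial w\quad\text{for some }w\text{ with compact support in }D.$$
This is the only place where $n\ge3$ is needed.

Put $\alpha'=\alpha-\psi w$. Near $S_{i-1}$ we have $w=0$, so $\alpha'=\alpha$. Near $D\setminus D'$ we have $\psi=1$ and $\gamma=0$, so $\bar\partial\alpha'=\beta-\bar\partial w=0$. Thus $\alpha'$ is $\bar\partial$-closed near $S_i$. This proves the claim, and with it $(*)$.

### Step 2. Compactness

Choose finitely many pairs of coordinate balls $V_j\Subset V_j'\subset W'$ such that the $V_j$ cover $S$. Let $Z$ and $Z'$ be the Fréchet spaces of holomorphic $N$-valued Čech $1$-cocycles for $(V_j)$ and $(V_j')$ respectively. The restriction map $r\colon Z'\to Z$ is compact by Montel's theorem. Let $\lambda\colon Z\to H^1(U,N)$ send a cocycle to its class on $U$.

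Since balls are Stein, every class in $H^1(W',N)$ is represented on $\bigcup V_j'$ by an element of $Z'$. In particular, $\lambda(Z)$ contains the image of $H^1(W,N)$. Moreover, $(*)$ with $G=\bigcup V_j$ gives $\lambda(Z)=\lambda(r(Z'))$, that is,
$$Z=\ker\lambda+r(Z').$$

A $1$-cocycle has trivial cohomology class exactly when it is a coboundary on the same cover. So $\ker\lambda$ is the image, under the first projection, of the Fréchet space
$$T=\Big\{(f,g)\in Z\times\prod_jH^0(V_j\cap U,N)\ :\ f_{jk}=g_k-g_j\text{ on }V_j\cap V_k\cap U\Big\}.$$
By (T3), $\ker\lambda$ has finite codimension in $Z$. Hence $\lambda(Z)$ is finite-dimensional, which proves Lemma 3. ∎

## 5. Remarks

**Sharpness.** The complement of a finite set in $\mathbb C^n$, $n\ge2$, is elliptic [Gro]. So for compact $K\subset\mathbb C^n$ with $n\ge3$, ellipticity, subellipticity and weak subellipticity of $\mathbb C^n\setminus K$ are each equivalent to finiteness of $K$.

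For example, let $K$ consist of a convergent sequence of distinct points and its limit. Its complement is Oka by [K1, Theorem 1.2], but it is not weakly subelliptic by Theorem 1. Neither Theorem A nor [K1, Lemma 3.3] applies to this set.

**Dimension two.** Lemma 2 holds for $n=2$ with the same proof, but Lemma 3 fails. We make no claim about Theorem 1 in that dimension; see [K2] for results there.
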